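\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Hypothesis}[Proposition]{Hypothesis}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathfrak B}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\words}{\langle I\rangle}
\newcommand{\qdim}{\dim_q}
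\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Affine cellularity via the center]{Affine Cellularity of Finite Type
Khovanov-Lauda-Rouquier Algebras via the Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleshchev and Loubert that a
Khovanov-Lauda-Rouquier algebra of finite type has an affine cell chain
generated by idempotents. The proof works over $\Z$ and for every convex order.
The polynomial algebras attached to the cells are generated by explicit central
elements of parabolic subalgebras, so no cuspidal module has to be constructed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of Kleshchev
and Loubert \cite{KlL} that the Khovanov-Lauda-Rouquier (KLR) algebras $R_\al$
of finite type are graded affine cellular, with cell ideals generated by
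idempotents. The case of type $A$ is due to Kleshchev, Loubert and Miemietz
\cite{KLM}.

We recall the definition of Koenig and Xi \cite[Definition 2.1]{KX}. Let $k$ be
a noetherian domain and $A$ a $k$-algebra with an anti-involution $\tau$.
Suppose that $B$ is an affine $k$-algebra with an involution $\iota$, that $V$
is a free $k$-module of finite rank, and that the right $B$-module
$\De=V\otimes_kB$ has been made into an $(A,B)$-bimodule. The flip
$\mathrm s:\De\to\De':=B\otimes_kV$ makes $\De'$ a $(B,A)$-bimodule by the rule
$\mathrm s(x)a=\mathrm s(a^\tau x)$. A $\tau$-stable ideal of $A$ is an
\emph{affine cell ideal} if, for some such data, it admits a bimodule
isomorphism with $\De\otimes_B\De'$ which turns $\tau$ into
$v\otimes b\otimes b'\otimes w\mapsto w\otimes\iota(b')\otimes\iota(b)\otimes v$.
The algebra $A$ is \emph{affine cellular} if it is a finite direct sum of
$\tau$-stable $k$-submodules whose partial sums form a chain of ideals, each of
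them an affine cell ideal modulo the preceding one. In the graded version all
the data are homogeneous.

The following notation is explained in detail later. Fix a Cartan datum of
finite type, any convex order on the positive roots, and $\al\in Q_+$. Let $\le$
be the bilexicographic order on the set $\Pi(\al)$ of root partitions, or any
refinement of it. Each $\pi\in\Pi(\al)$ has a proper standard module
$\bar\De(\pi)$, a word $\bi_\pi$ and a parabolic subalgebra $R_\pi$. We define
explicit $\tau$-invariant elements $D_\pi,\de_\pi\in R_\pi$ and put
$e_\pi:=D_\pi\de_\pi$. The space $e_\pi\bar\De(\pi)$ is spanned by one vector
$v_\pi$, and $\BB_\pi\subseteq R_\al$ is any set of homogeneous elements such
that $\{bv_\pi\mid b\in\BB_\pi\}$ is a basis of the integral form of
$\bar\De(\pi)$. We also define a central subalgebra $\La_\pi$ of $R_\pi$,
isomorphic to a tensor product of algebras of symmetric polynomials. Working
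over $k$, put
\[
I'_\pi:=\sum_{b,b'\in\BB_\pi}b\,e_\pi\La_\pi D_\pi(b')^\tau,\qquad
I_\pi:=\sum_{\si\ge\pi}I'_\si,\qquad I_{>\pi}:=\sum_{\si>\pi}I'_\si .
\]

\begin{Main}
We have $R_\al=\bigoplus_{\pi\in\Pi(\al)}I'_\pi$. If $\le$ is total, then
$R_\al$ is graded affine cellular with cell chain $\{I_\pi\}$. For any choice of
$\le$ and any $\pi\in\Pi(\al)$ the following hold, where bars denote images in
$\bar R_\al:=R_\al/I_{>\pi}$:
\begin{enumerate}
\item $I_\pi=\sum_{\si\ge\pi}R_\al e(\bi_\si)R_\al$;
\item $\bar e_\pi$ is an idempotent, and in fact so is $e_\pi$;
\item $f\mapsto\bar e_\pi\bar f\bar e_\pi$ is a graded algebra isomorphism
$\La_\pi\to\bar e_\pi\bar R_\al\bar e_\pi$;
\item $\{\bar b\bar e_\pi\mid b\in\BB_\pi\}$ is a basis of the right
$\bar e_\pi\bar R_\al\bar e_\pi$-module $\bar R_\al\bar e_\pi$;
\item $\{\bar e_\pi\bar D_\pi\bar b^\tau\mid b\in\BB_\pi\}$ is a basis of the
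left $\bar e_\pi\bar R_\al\bar e_\pi$-module $\bar e_\pi\bar R_\al$;
\item the multiplication map
$\bar R_\al\bar e_\pi\otimes_{\bar e_\pi\bar R_\al\bar e_\pi}\bar e_\pi\bar R_\al
\to\bar R_\al\bar e_\pi\bar R_\al$ is bijective;
\item $\bar R_\al\bar e_\pi\bar R_\al=I_\pi/I_{>\pi}$.
\end{enumerate}
\end{Main}

In \cite{KlL} this is proved for one Lyndon order in each type. For that order
our ideals coincide with theirs by (i), although we choose the auxiliary data
$D_\pi,\de_\pi,\La_\pi$ differently; see also Remark~\ref{RChoice}. As observed
in \cite{KlL}, the theorem and \cite[Theorem 4.4]{KX} show that $R_\al$ has
finite global dimension whenever $k$ does.

The proof in \cite{KlL} computes with explicit cuspidal modules type by type,
and then establishes nilHecke relations to pass from a root to its powers. Over
a field there are homological approaches to the closely related affine highest
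weight structure; see \cite[\S9]{K2} for the connection with cellularity. Kato
\cite{Ka} uses geometry in types $ADE$ and characteristic zero. Brundan,
Kleshchev and McNamara \cite{BKM} start from finiteness of the global dimension,
which was proved with case-by-case computations. Murata \cite{Mu} gives a
uniform treatment, valid far beyond finite type, using $R$-matrices,
determinantial modules and the cyclotomic categorification theorem. Sandwich
cellular bases, a weaker structure, are obtained from crystals in \cite{MT}.

Our proof starts from the same background as \cite{KlL}, namely the
categorification theorem and McNamara's classification of irreducible modules.
Beyond this it has one tool: in a module on which the generators $y_r$ need not
be nilpotent, `unlinked' eigenvalues can be reordered. Applied at a generic
point, this gives the injectivity in (vi). Applied to a root $\be$, it forces
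the eigenvalues to be roots of unity, up to scaling. We then write down $n$
central elements of $R_{n\be}$. They generate the algebra of the lowest cell
over $\Q$ by a dimension count, and over $\Z$ because a polynomial ring is
integrally closed. Only two roots, the highest short roots of $F_4$ and $G_2$,
need separate attention, and each takes a few lines.

Several ingredients come from earlier work. The ideals, the arguments in
\S\ref{SSIdeals} and the plan of comparing the layers with a dimension formula
follow \cite{KlL}, where the idea of that formula is attributed to \cite{BK}.
The algebras $C_{n\be}$ are the semicuspidal algebras of \cite{McN3,KM}, and the
words in \S\ref{SSNota} are extremal words as in \cite{K1}. The reordering uses
the standard intertwiners, see for example \cite[\S1]{KP}. The graph of linked
eigenvalues is essentially Webster's unfurling \cite{We}, and he too obtains
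lower bounds from generic points. The action of central elements on the root
modules of \cite{BKM} is studied in \cite{KP,KS}; in particular, the
non-vanishing in Hypothesis~\ref{H}(ii) is the condition which Kashiwara and
Park impose on an affinization. Here we use the center to obtain the structure
of these modules in the first place.

Section 2 lists the results that we quote and derives the dimension formula.
Section 3 introduces Hypothesis~\ref{H}, a statement about powers of a single
root, and describes the layers of the chain under this hypothesis. Section 4
deduces the Main Theorem. Section 5 proves the hypothesis by induction on
height.

\section{Preliminaries and graded dimensions}

\subsection{Conventions}
From now on algebras are defined over $\Z$, and a subscript $F$ denotes
extension of scalars to a field $F$. Modules, ideals and idempotents are
homogeneous unless we say otherwise, and $\qdim$ is the graded dimension. We use
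two standard facts.
\begin{itemize}
\item[(M)] If $e$ is an idempotent in a ring $A$ with $AeA=A$, then $Ae$ is a
finitely generated projective right $eAe$-module, and
$Ae\otimes_{eAe}eM\cong M$ for all $A$-modules $M$. A central element of $A$
which kills $e$ is zero.
\item[(N)] Let $\La$ be a non-negatively graded commutative ring with
$\La_0=\Z$, and $P$ a finitely generated graded projective $\La$-module. Then
$P\otimes_\La\Z$ is free over $\Z$, and any homogeneous lift of a homogeneous
basis of it is a $\La$-basis of $P$.
\end{itemize}

\subsection{Roots}\label{SSRoots}
Let $(I,\cdot)$ be a Cartan datum of finite type, with simple roots $\al_i$,
positive roots $\Phi_+$ and $Q_+=\bigoplus_i\Z_{\ge0}\al_i$. Put
$d_\be:=\be\cdot\be/2$, $d_i:=d_{\al_i}$ and $a_{ij}:=\al_i\cdot\al_j/d_i$. A
root is \emph{long} if it has maximal length in its irreducible component, and
\emph{short} otherwise. Define $r_i\in\{1,2,3\}$ by $r_id_i=d_\ga$, where $\ga$
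is a long root in the component of $i$. For $\be=\sum_ic_i\al_i\in\Phi_+$, the
numbers
\[
c_i^\vee:=c_id_i/d_\be
\]
are the coordinates of the coroot $\be^\vee$. They are integers with greatest
common divisor $1$, as $\be^\vee$ is conjugate to a simple coroot.

A convex order $\Phi_+=\{\be_1>\dots>\be_N\}$ is given by a reduced expression
$s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group, via
$\be_{N+1-l}=s_{i_1}\cdots s_{i_{l-1}}(\al_{i_l})$. Each set
$\{\be_{l+1},\dots,\be_N\}$ is the inversion set of a Weyl group element.
Therefore
\begin{equation}\label{EConv}
(\Z_{\ge0}\be_1+\dots+\Z_{\ge0}\be_l)\cap
(\Z_{\ge0}\be_{l+1}+\dots+\Z_{\ge0}\be_N)=\{0\}.
\end{equation}

A \emph{root partition} of $\al$ is a tuple
$\pi=(\be_1^{p_1},\dots,\be_N^{p_N})$ with $p_l\in\Z_{\ge0}$ and
$\sum_lp_l\be_l=\al$. In the \emph{bilexicographic order}, $\pi\le\si$ means
that the exponents of $\pi$ are lexicographically at most those of $\si$, both
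when read from the left and when read from the right. By \eqref{EConv}, a root
partition of $n\be$ other than $(\be^n)$ has a part greater than $\be$ and a
part smaller than $\be$. So $(\be^n)$ is the least element of $\Pi(n\be)$.

\subsection{KLR algebras}
Put $Q_{ii}=0$, $Q_{ij}=1$ if $a_{ij}=0$, and
$Q_{ij}(u,v)=\varepsilon_{ij}(u^{-a_{ij}}-v^{-a_{ji}})$ if $a_{ij}<0$, with
signs $\varepsilon_{ij}=-\varepsilon_{ji}$. For $\al\in Q_+$ of height $d$, let
$\words_\al$ be the set of words $\bi=i_1\dots i_d$ with $\sum_r\al_{i_r}=\al$.
The algebra $R_\al$ of \cite{KL1,KL2,Ro} is generated by orthogonal idempotents
$e(\bi)$, $\bi\in\words_\al$, with sum $1$, by elements $y_1,\dots,y_d$ which
commute with each other and with the $e(\bi)$, and by $\psi_1,\dots,\psi_{d-1}$.
The remaining relations are
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\\
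(y_t\psi_r-\psi_ry_{s_r(t)})e(\bi)
=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})e(\bi),\\
\psi_r^2e(\bi)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bi),\\
\begin{split}
&(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)\\
&\qquad=\de_{i_r,i_{r+2}}
\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}
{y_{r+2}-y_r}\,e(\bi).
\end{split}
\end{gather*}
The elements $e(\bi)$, $y_re(\bi)$, $\psi_re(\bi)$ have degrees $0$, $2d_{i_r}$,
$-\al_{i_r}\cdot\al_{i_{r+1}}$. The anti-involution $\tau$ fixes the generators.
A \emph{word of} a module $M$ is a word $\bi$ with $e(\bi)M\ne0$.

If $\al=\ga_1+\dots+\ga_m$, concatenation identifies
$R_{\ga_1}\otimes\dots\otimes R_{\ga_m}$ with a \emph{parabolic subalgebra} of
$R_\al$, whose identity we denote by $1_{\ga_1,\dots,\ga_m}$. Induction from it
is written $M_1\circ\dots\circ M_m$. Define
\[
\chi_i(t):=\sum_{\bi\in\words_\al}\ \prod_{r:\,i_r=i}(1-y_rt^{d_i})\,e(\bi)
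\ \in R_\al[t]\qquad(i\in I),
\]
and let $Z_\al$ be the subring generated by the coefficients of these
polynomials. It is fixed pointwise by $\tau$, and the coefficient of $t^s$ has
degree $2s$. Clearly
\begin{equation}\label{EChi}
\chi_i(t)1_{\ga_1,\dots,\ga_m}=\chi_i(t)\otimes\dots\otimes\chi_i(t).
\end{equation}

We quote the following from \cite[\S\S2.2--2.6, 3.2]{KL1} and \cite{KL2}.

\begin{Theorem}\label{TKL}\leavevmode
\begin{enumerate}
\item $Z_\al$ is central, and $R_\al$ is a finitely generated $Z_\al$-module.
\item $R_\al1_{\ga_1,\dots,\ga_m}$ is a free right module over the parabolic
subalgebra, with a finite basis containing $1_{\ga_1,\dots,\ga_m}$. The words of
$M_1\circ\dots\circ M_m$ are the shuffles of words of $M_1,\dots,M_m$.
\item In the nilHecke algebra $R_{m\al_i}$, let $D=\psi_{w_0}$ be the product of
the $\psi_r$ along a reduced expression of the longest permutation, and let
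$\de=y_2y_3^2\cdots y_m^{m-1}$. These elements are $\tau$-invariant and
$D\de D=D$. Over a field, there is up to shift only one irreducible module
$L(i^m)$. If it is graded symmetrically about $0$, then $D\de L(i^m)$ is a line
in degree $\frac12\deg D$.
\item Over a field, each irreducible $R_\al$-module $L$ is finite dimensional
and absolutely irreducible. It has a unique \emph{self-dual} shift, for which
all $\qdim e(\bi)L$ are invariant under $q\mapsto q^{-1}$. If $m$ is maximal
with $1_{\al-m\al_i,m\al_i}L\neq0$, then this restriction is
$L'\boxtimes L(i^m)$ with $L'$ irreducible.
\end{enumerate}
\end{Theorem}

\subsection{Cuspidal and proper standard modules}
For $\pi=(\be_1^{p_1},\dots,\be_N^{p_N})$, let $R_\pi$ be the parabolic
subalgebra $R_{p_1\be_1}\otimes\dots\otimes R_{p_N\be_N}$ and $1_\pi$ its
identity. Factors with $p_l=0$ are always omitted. Let $\mathbf f$ be Lusztig's
algebra with generators $\theta_i$, put
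$\theta_\bi:=\theta_{i_1}\cdots\theta_{i_d}$, and let $\{E_\pi\}$ be the PBW
basis of $\mathbf f$ attached to our convex order. The next result is
\cite[Theorem 3.1, Lemmas 3.2--3.4]{McN}, where the order on roots is written in
the opposite direction. We do not use the homological part of that paper.

\begin{Theorem}\label{TMcN}
Over any field there are self-dual irreducible $R_\be$-modules $L(\be)$,
$\be\in\Phi_+$, with the following properties.
\begin{enumerate}
\item If $\ga,\ga'\ne0$ and $1_{\ga,\ga'}L(\be)\ne0$, then $\ga$ is a sum of
roots smaller than $\be$, and $\ga'$ is a sum of roots greater than $\be$.
\item $L(\be)^{\circ n}$ is irreducible. Denote its self-dual shift by
$L(\be^n)$, and put
\[
L_\pi:=L(\be_1^{p_1})\boxtimes\dots\boxtimes L(\be_N^{p_N}),\qquad
\bar\De(\pi):=R_\al1_\pi\otimes_{R_\pi}L_\pi .
\]
\item $\bar\De(\pi)$ has irreducible head $L(\pi)$, and up to shift every
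irreducible $R_\al$-module is isomorphic to exactly one $L(\pi)$.
\item $1_\pi\bar\De(\si)=0$ unless $\si\ge\pi$, and
$1_\pi\bar\De(\pi)\cong1_\pi L(\pi)\cong L_\pi$.
\item The modules $\bar\De(\pi)$ categorify the dual PBW basis, that is,
$\theta_\bi=\sum_{\pi}\big(\qdim e(\bi)\bar\De(\pi)\big)E_\pi$ for all
$\bi\in\words_\al$.
\end{enumerate}
\end{Theorem}

By (v), the graded dimensions of the word spaces of $\bar\De(\pi)$, and in
particular of $L(\be^n)$, do not depend on the field. By (i) and \eqref{EConv},
whenever $\be=\ga+\ga'$ with $\ga,\ga'\in Q_+\setminus\{0\}$ we have
\begin{equation}\label{ECusp}
1_{\ga,\ga'}L(\be)=0\quad\text{or}\quad1_{\ga',\ga}L(\be)=0.
\end{equation}

\subsection{The graded dimension of $R_\al$}
Put $l_\pi:=\prod_{l=1}^N\prod_{s=1}^{p_l}(1-q^{2sd_{\be_l}})^{-1}$. Lusztig's
form satisfies $(E_\pi,E_\si)=\de_{\pi,\si}l_\pi$ by
\cite[38.2.3, 1.4.4]{Lu}, and
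$(\theta_\bi,\theta_\bj)=\qdim e(\bi)R_{\al,F}e(\bj)$ by the categorification
theorem of \cite{KL1,KL2}. Pairing $\sum_\bi\theta_\bi$ with itself and using
Theorem~\ref{TMcN}(v), we get
\begin{equation}\label{EDim}
\qdim R_{\al,F}=\sum_{\pi\in\Pi(\al)}(\qdim\bar\De(\pi))^2\,l_\pi .
\end{equation}

\section{The cell chain}

\subsection{Ideals generated by word idempotents}\label{SSIdeals}
For each $\be\in\Phi_+$ choose any word $\bi_\be$ of $L(\be)$. Put
$\bi_\pi:=\bi_{\be_1}^{p_1}\dots\bi_{\be_N}^{p_N}$ and
\[
J_\pi:=\sum_{\si\ge\pi}R_\al e(\bi_\si)R_\al,\qquad
J_{>\pi}:=\sum_{\si>\pi}R_\al e(\bi_\si)R_\al .
\]
Note that $e(\bi_\pi)$ lies in $R_\pi$ and does not kill $L_\pi$. Hence it does
not kill $L(\pi)$.

\begin{Lemma}\label{LIdem}
Let $J$ be an ideal and $\epsilon$ an idempotent of $R_\al$. If, over every
field, $\epsilon$ kills all irreducible modules killed by $J$, then
$\epsilon\in J$.
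\end{Lemma}

\begin{proof}
The graded components of $P=(R_\al/J)\epsilon$ are finitely generated abelian
groups. So if $P\ne0$, then $P/pP\ne0$ for some prime $p$. An irreducible
quotient of this cyclic module is killed by $J$ but not by $\epsilon$.
\end{proof}

\begin{Lemma}\label{LIdeals}
We have $\sum_\pi J_\pi=R_\al$ and $J_{>\pi}\bar\De(\pi)=0$. Moreover, for an
idempotent $\epsilon\in R_\pi$:
\begin{enumerate}
\item if $\epsilon L_\pi=0$ over every field, then $\epsilon\in J_{>\pi}$;
\item if $\epsilon L_\pi\ne0$ over every field, then
$J_\pi=R_\al\epsilon R_\al+J_{>\pi}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first equality is Lemma~\ref{LIdem} for the idempotent $1$, and the second
follows from Theorem~\ref{TMcN}(iv). If $J_{>\pi}L(\si)=0$, then $\si\not>\pi$,
so either $\si=\pi$ or $1_\pi L(\si)=0$. Thus the only irreducible
$R_\al/J_{>\pi}$-module on which $\epsilon$ can be non-zero is $L(\pi)$, and
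$\epsilon L(\pi)\cong\epsilon L_\pi$. Now (i) follows from Lemma~\ref{LIdem}. In
case (ii), $\epsilon$ and $e(\bi_\pi)$ kill the same irreducible
$R_\al/J_{>\pi}$-modules. By Lemma~\ref{LIdem}, each lies in the ideal generated
by $J_{>\pi}$ and the other.
\end{proof}

\subsection{Cellular data}\label{SSNota}
Fix $\be=\sum_ic_i\al_i\in\Phi_+$ and $n\ge1$. Iterating Theorem~\ref{TKL}(iv)
over $\Q$, we find a word $\bj=j_1^{m_1}\dots j_s^{m_s}$ such that
\[
e(\bj)L(\be^n)\cong L(j_1^{m_1})\boxtimes\dots\boxtimes L(j_s^{m_s}).
\]
There is no shift, by self-duality. The same isomorphism holds over every field,
because the graded dimension of the left side is independent of the field and
$R_{m_1\al_{j_1}}\otimes\dots\otimes R_{m_s\al_{j_s}}$ has only one irreducible
module. Let $D_{(\be^n)}$ and $\de_{(\be^n)}$ be the tensor products of the
elements $D$, respectively $\de$, of these $s$ nilHecke algebras.

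For general $\pi$ put $D_\pi:=\bigotimes_lD_{(\be_l^{p_l})}$,
$\de_\pi:=\bigotimes_l\de_{(\be_l^{p_l})}$ and $e_\pi:=D_\pi\de_\pi$, all in
$R_\pi$. Theorem~\ref{TKL}(iii) gives
\begin{equation}\label{ED}
D_\pi^\tau=D_\pi,\qquad\de_\pi^\tau=\de_\pi,\qquad e_\pi D_\pi=D_\pi,\qquad
e_\pi^2=e_\pi .
\end{equation}
It also shows that over every field $e_\pi\bar\De(\pi)=e_\pi L_\pi$ is a line in
degree $\frac12\deg D_\pi$. Let $v_\pi$ span this line over $\Q$. The integral
form of $\bar\De(\pi)$ is the lattice $R_\al v_\pi$, and we choose homogeneous
elements $b\in R_\al$, forming a set $\BB_\pi$, such that the $bv_\pi$ are a
$\Z$-basis of it. By Lemma~\ref{LIdeals}(ii),
\begin{equation}\label{EGen}
J_\pi=R_\al e_\pi R_\al+J_{>\pi}=R_\al1_\pi R_\al+J_{>\pi}.
\end{equation}

Define
\[
C_{n\be}:=R_{n\be}/J_{>(\be^n)},\qquad
B_{n\be}:=e_{(\be^n)}C_{n\be}\,e_{(\be^n)} .
\]
As $(\be^n)$ is the least element of $\Pi(n\be)$, these algebras do not depend
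on the choice of $\le$, the only irreducible $C_{n\be,F}$-module is $L(\be^n)$,
and $C_{n\be}e_{(\be^n)}C_{n\be}=C_{n\be}$. We prove the following statement for
all $(\be,n)$ in Section~\ref{SVerif}.

\begin{Hypothesis}\label{H}
There are algebraically independent $f_1,\dots,f_n\in Z_{n\be}$, with $f_s$
homogeneous of degree $2sd_\be$, such that:
\begin{enumerate}
\item $f\mapsto fe_{(\be^n)}$ is an isomorphism from
$\La_{(\be^n)}:=\Z[f_1,\dots,f_n]$ onto $B_{n\be}$;
\item for each $i\in I$, the coefficient of $t^{nc_id_i}$ in $\chi_i(t)$ equals
$\pm f_n^{c_i^\vee}$ in $C_{n\be}$.
\end{enumerate}
\end{Hypothesis}

Given this, put $\La_\pi:=\bigotimes_l\La_{(\be_l^{p_l})}$. It is a polynomial
ring of graded rank $l_\pi$, central in $R_\pi$ and fixed pointwise by $\tau$.

\subsection{Reordering eigenvalues}
Let $\KK$ be an algebraically closed field. Call $(i,a),(j,b)\in I\times\KK$
\emph{linked} if they are equal, or if $i\ne j$ and $Q_{ij}(a,b)=0$. Call
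$a^{r_i}$ the \emph{norm} of $(i,a)$. Linked pairs have equal norms: for
adjacent $i,j$ the exponents $(r_i,r_j)$ are an integer multiple of
$(-a_{ij},-a_{ji})$. The \emph{content} of a multiset of pairs $(i,a)$ is the
sum of the corresponding $\al_i$.

Let $M\ne0$ be a finite dimensional \emph{ungraded} $R_{\al,\KK}$-module on
which $Z_\al$ acts by scalars. Its \emph{spectrum} is the unique multiset $S$ of
content $\al$ such that each $\chi_i(t)$ acts as
$\prod_{(i,a)\in S}(1-at^{d_i})$.

\begin{Lemma}\label{LSort}
Suppose $S=S_1\sqcup\dots\sqcup S_m$, where $S_l$ has content $\ga_l$ and
elements of different parts are never linked. Then
$1_{\ga_1,\dots,\ga_m}M\ne0$.
\end{Lemma}

\begin{proof}
Call $((i_1,a_1),\dots,(i_d,a_d))$ a weight if some non-zero $v\in e(\bi)M$
satisfies $y_rv=a_rv$ for all $r$. Weights exist, and each is an ordering of
$S$. It is enough to show that interchanging unlinked neighbors $(i,a),(j,b)$ in
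positions $r,r+1$ of a weight produces a weight. If $i\neq j$, put
$v':=\psi_rv$; then $\psi_rv'=Q_{ij}(a,b)v\ne0$. If $i=j$, put
$v':=v+(a-b)\psi_rv$; then $v'-(a-b)\psi_rv'=v\neq0$. In both cases $v'\neq0$,
and the relations give $y_rv'=bv'$, $y_{r+1}v'=av'$, and $y_tv'=a_tv'$ for the
other $t$.
\end{proof}

\subsection{The layers}
Fix $\pi=(\be_1^{p_1},\dots,\be_N^{p_N})\in\Pi(\al)$, and assume
Hypothesis~\ref{H} for the pairs $(\be_l,p_l)$ with $p_l>0$. We drop the index
$\pi$ from $e_\pi,D_\pi,\de_\pi,\La_\pi$, and omit bars over elements of
$\bar R:=R_\al/J_{>\pi}$.

\begin{Proposition}\label{PLayer}\leavevmode
\begin{enumerate}
\item The right $\La$-module $\bar Re$ has basis $\{be\mid b\in\BB_\pi\}$, and
$f\mapsto fe$ is an isomorphism $\La\to e\bar Re$.
\item The left $\La$-module $e\bar R$ has basis $\{Db^\tau\mid b\in\BB_\pi\}$.
\item Multiplication $\bar Re\otimes_\La e\bar R\to\bar R$ is injective, and
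remains so after extending scalars to any field.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $C:=\bigotimes_lC_{p_l\be_l}=R_\pi/J'$. Then $CeC=C$, and
$eCe\cong\La$ by the hypothesis. By (M) and Theorem~\ref{TKL}(ii),
\[
\De:=R_\al1_\pi\otimes_{R_\pi}Ce=R_\al e/R_\al J'e
\]
is a finitely generated projective $\La$-module. Over $\Q$ the space $eL_\pi$ is
a line, so up to shift (M) gives $Ce\otimes_\La\Q\cong L_\pi$ and
$\De\otimes_\La\Q\cong\bar\De(\pi)$, with $e\mapsto v_\pi$. This identifies the
free $\Z$-module $\De\otimes_\La\Z$ with $R_\al v_\pi$. By (N), the elements
$be$ form a $\La$-basis of $\De$.

For any idempotent $\epsilon\in R_\al$, the summand $\epsilon\De$ is $\La$-free
of rank $\dim\epsilon\bar\De(\pi)$. Hence $J_{>\pi}\De=0$. On the other hand,
$J'$ is generated by word idempotents which kill $L_\pi$, so
$J'\subseteq J_{>\pi}$ by Lemma~\ref{LIdeals}(i). Therefore $\De=\bar Re$.
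Finally, $1_\pi\otimes Ce$ is a $\La$-summand of $1_\pi\De$, and both have rank
$\dim L_\pi$. So they are equal, and $e\De=eCe\cong\La$.

(ii) By \eqref{ED}, the map $\rho:\bar Re\to e\bar R$, $x\mapsto Dx^\tau$, is
bijective with inverse $x\mapsto x^\tau\de$. For $h\in R_\al$ and $f\in\La$ it
satisfies
\begin{equation}\label{ERho}
\rho(hxf)=f\rho(x)h^\tau,\qquad\rho(be)=Db^\tau .
\end{equation}
So (ii) follows from (i).

(iii) The source is free over $\Z$, so it suffices to treat an algebraically
closed field $F$. Let $K$ be the kernel over $F$. It is a left $\bar R$-module,
and $eK=0$ because $e\bar Re\otimes_\La e\bar R\to e\bar R$ is an isomorphism.
Hence $1_\pi K=0$ by \eqref{EGen}. Let $\KK$ be an algebraic closure of the
fraction field of $\La_F$. By (i) and (ii), $K$ embeds in a finite direct sum of
copies of the finite dimensional $R_{\al,\KK}$-module $\De\otimes_\La\KK$. Its
$\KK$-span $M$ is a submodule with $1_\pi M=0$. Suppose that $M\neq0$.

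Write $\La_l$ for the $l$th tensor factor of $\La_F$, and let
$g_{i,l}(t)\in\La_l[t]$ correspond to $\chi_i(t)e_{(\be_l^{p_l})}$ under
Hypothesis~\ref{H}(i). By \eqref{EChi}, $\chi_i(t)$ acts on $M$ as
$\prod_lg_{i,l}(t)$. So the spectrum of $M$ is $\bigsqcup_lS_l$, where $S_l$ has
content $p_l\be_l$ and $g_{i,l}(t)=\prod_{(i,a)\in S_l}(1-at^{d_i})$. If
$(i,a)\in S_l$ and $m$ is the coefficient of $\al_i$ in $p_l\be_l$, then
\[
a^m+h_1a^{m-1}+\dots+h_m=0,
\]
where $h_s\in\La_l$ is the coefficient of $t^{sd_i}$ in $g_{i,l}$. The $h_s$ are
homogeneous of distinct positive degrees, and $h_m\ne0$ by
Hypothesis~\ref{H}(ii). Hence $a\notin F$. Thus the norm of $(i,a)$ is
transcendental over $F$ and algebraic over $\La_l$.

The rings $\La_l$ are polynomial rings in disjoint sets of variables, so no
element of $\KK\setminus F$ is algebraic over two of them. Elements of different
$S_l$ therefore have different norms and are not linked. Lemma~\ref{LSort} gives
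$1_\pi M\ne0$, a contradiction.
\end{proof}

\begin{Corollary}\label{CLayer}
For every field $F$,
\[
\qdim(R_\al/J_{>\pi})_F-\qdim(R_\al/J_\pi)_F=(\qdim\bar\De(\pi))^2\,l_\pi .
\]
\end{Corollary}

\begin{proof}
By \eqref{EGen} the left side is $\qdim\bar R_Fe\bar R_F$. By the proposition
this ideal has basis $bfD(b')^\tau$, where $b,b'\in\BB_\pi$ and $f$ runs over a
homogeneous basis of $\La$. Since $\deg D=2\deg v_\pi$, such an element has
degree $\deg(bv_\pi)+\deg f+\deg(b'v_\pi)$.
\end{proof}

\section{Affine cellularity}

In this section we assume Hypothesis~\ref{H} for all $(\be,n)$.

\begin{proof}[Proof of the Main Theorem]
First let $k=\Z$. We have $be_\pi fD_\pi(b')^\tau=bfD_\pi(b')^\tau$ for
$f\in\La_\pi$. So Proposition~\ref{PLayer} and \eqref{EGen} give
$J_\pi=I'_\pi\oplus J_{>\pi}$. By downward induction, $I_\pi=J_\pi$ and
$I_{>\pi}=J_{>\pi}$, which is (i). The $I'_\pi$ do not depend on $\le$, so by
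taking a total order we get $R_\al=\bigoplus_\pi I'_\pi$. Part (ii) is in
\eqref{ED}, parts (iii)--(vi) are Proposition~\ref{PLayer}, and (vii) is
\eqref{EGen}.

Next, each $I'_\pi$ is $\tau$-stable, because
\begin{equation}\label{ETau}
\big(bfD_\pi(b')^\tau\big)^\tau=b'fD_\pi b^\tau .
\end{equation}
Let $B:=\La_\pi$ with the identity involution. Let $V$ be the free $\Z$-module
on $\BB_\pi$, with $b$ in degree $\deg(bv_\pi)$. Up to shifts, identify
$V\otimes B$ with $\bar R_\al\bar e_\pi$ by
$b\otimes f\mapsto\bar b\bar e_\pi\bar f$, and $B\otimes V$ with
$\bar e_\pi\bar R_\al$ by $f\otimes b\mapsto\bar f\bar D_\pi\bar b^\tau$. By
\eqref{ERho} the flip becomes $\rho$, and the right action on $B\otimes V$ is
the one prescribed in the definition of a cell ideal. Multiplication is a
bimodule isomorphism
\[
(V\otimes B)\otimes_B(B\otimes V)\to I_\pi/I_{>\pi},\qquad
b\otimes f\otimes f'\otimes b'\mapsto\bar b\bar f\bar f'\bar D_\pi(\bar b')^\tau,
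\]
of degree zero. By \eqref{ETau} it is compatible with $\tau$ in the required
way. So $I_\pi/I_{>\pi}$ is an affine cell ideal.

Finally, $I_\pi$ and $I_{>\pi}$ are direct summands of the free $\Z$-module
$R_\al$, so all these statements are preserved on extending scalars to $k$.
\end{proof}

\begin{Remark}\label{RChoice}
The choice of $e_\pi$ is immaterial. If $e'$ is any primitive idempotent of
$\bar R_\al$ lying in $I_\pi/I_{>\pi}$, then
$\bar R_\al e'\cong\bar R_\al\bar e_\pi\otimes_{\La_\pi}\bar e_\pi\bar R_\al e'$
by (vi). The last factor is $\La_\pi$-free by (v) and (N), and it has rank one
since $\bar R_\al e'$ is indecomposable. So $e'$ gives the same cell module, up
to shift, and the same algebra $\La_\pi$.
\end{Remark}

\section{Proof of the Hypothesis}\label{SVerif}

Fix $\be=\sum_ic_i\al_i\in\Phi_+$ and $n\ge1$. By induction we assume
Hypothesis~\ref{H} for all $(\ga,m)$ such that $m\ga$ has smaller height than
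$n\be$.

\subsection{The size of the lowest layer}

\begin{Lemma}\label{LSize}
For $1\le m\le n$, the $\Z$-module $B_{m\be}$ is free of graded rank
$l_{(\be^m)}$.
\end{Lemma}

\begin{proof}
Take a total order $\le$ on $\Pi(m\be)$. Each $\pi\ne(\be^m)$ involves at least
two different roots, so Corollary~\ref{CLayer} applies to it by induction.
Subtracting these layers from \eqref{EDim} leaves
\[
\qdim C_{m\be,F}=(\qdim L)^2\,l_{(\be^m)},\qquad L:=L(\be^m),
\]
for every field $F$. Now $L$ is the only irreducible $C_{m\be,F}$-module, and
$e_{(\be^m)}L$ is a line. So a shift $P$ of $C_{m\be,F}e_{(\be^m)}$ is the
projective cover of $L$. As $L$ is self-dual, the regular module is a direct sum
of shifts of $P$ with graded multiplicity $\qdim L$. Taking endomorphisms, we
get $\qdim C_{m\be,F}=(\qdim L)^2\qdim B_{m\be,F}$. Thus
$\qdim B_{m\be,F}=l_{(\be^m)}$ for every $F$. The graded components of
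$B_{m\be}$ are finitely generated abelian groups, so the lemma follows.
\end{proof}

\subsection{A central character}
For $z\in\CC^\times$, choose a square root of $z$ and consider the automorphism
of $R_{\be,\CC}$ which multiplies the component of degree $s$ by $z^{s/2}$. Let
$M^z$ be the twist of an ungraded module $M$ by it. Twisting does not change the
words, and it replaces each $(i,a)$ in the spectrum by $(i,az^{d_i})$.

\begin{Lemma}\label{LM}
There is a non-zero finite dimensional ungraded $C_{\be,\CC}$-module $M$ on
which $Z_\be$ acts by scalars, such that every element of its spectrum $S$ has
norm $1$. All words of $M$ are words of $L(\be)$, and $S$ cannot be split into
two non-empty parts with no links between them.
\end{Lemma}

\begin{proof}
The algebra $C=C_{\be,\CC}$ is infinite dimensional by Lemma~\ref{LSize}, and
finite over the image $Z$ of $Z_{\be,\CC}$. So $Z$ is an infinite dimensional
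affine algebra, and it has a maximal ideal $\mathfrak m\ne Z_{>0}$. The module
$M:=C/\mathfrak mC$ is non-zero by Nakayama's lemma. Since
$\mathfrak m\neq Z_{>0}$, its spectrum contains a pair $(i,a)$ with $a\ne0$.

The claim about words is Lemma~\ref{LIdeals}(i). If $S$ split into unlinked
parts of contents $\ga,\ga'\ne0$, then Lemma~\ref{LSort} would give both
$1_{\ga,\ga'}M\ne0$ and $1_{\ga',\ga}M\ne0$, contrary to \eqref{ECusp}. It
follows that all elements of $S$ have the same norm, which is non-zero. A twist
makes this norm $1$.
\end{proof}

Fix such an $M$. Then $\chi_i(t)$ acts on it as
\[
g_i(t)=\prod_{a\in A_i}(1-at^{d_i}),
\]
where $A_i$ is a multiset of $c_i$ complex numbers satisfying $a^{r_i}=1$.

\begin{Lemma}\label{LExp}
There are integers $m_i$ and a root of unity $\zeta$ such that
\[
\prod_{i\in I}g_i(t)^{m_i}=1-\zeta u,\qquad\text{where }u:=t^{d_\be}.
\]
\end{Lemma}

\begin{proof}
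Suppose that $\be$ is long. By Lemma~\ref{LSize}, $B_\be$ lives in degrees
divisible by $2d_\be$. So by (M), central elements of other degrees vanish in
$C_\be$, and $g_i$ is a polynomial in $u$. For $c_i\neq0$ we have
$d_\be=r_id_i$, so $u=1$ at every zero of $g_i$. Hence $g_i=(1-u)^{c_i^\vee}$,
and we choose the $m_i$ with $\sum_im_ic_i^\vee=1$.

Suppose that $\be$ is short. If $c_i=1$ for some short $\al_i$, then $g_i$
itself has the required form. This covers all short roots in types $B$ and $C$,
and all but the highest short root in types $F_4$ and $G_2$.

In type $F_4$ that root is $\al_1+2\al_2+3\al_3+2\al_4$, with $\al_3,\al_4$
short, and $g_1=1-u^2$. If $A_3=\{1,-1,a\}$, then $g_3/g_1=1-au$. Otherwise
$A_3=\{a,a,a\}$. Since $(4,-a)$ is linked only to itself and to $(3,-a)$,
Lemma~\ref{LM} then forces $A_4=\{a,a\}$, and $g_3/g_4=1-au$.

In type $G_2$ that root is $2\al_1+\al_2$, with $\al_1$ short, and $g_2=1-u^3$.
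So $g_2/g_1$ works unless $A_1=\{a,a\}$, which we now exclude. By \eqref{ECusp},
$121$ is not a word of $M$. Hence on $e(112)M$ we have $\psi_2=0$, so
$y_3=y_2^3$, and
\[
0=\psi_1y_3\psi_1=\psi_1y_2^3\psi_1=(y_1^2+y_1y_2+y_2^2)\psi_1=3a^2\psi_1 ,
\]
as $y_1+y_2$ and $y_1y_2$ act by $2a$ and $a^2$. But $\psi_1y_2-y_1\psi_1=1$ on
this space, so $e(112)M=0$. Symmetrically $e(211)M=0$, contradicting $M\neq0$.
\end{proof}

\subsection{Central generators}
With the integers $m_i$ of Lemma~\ref{LExp}, define $f_1,\dots,f_n\in Z_{n\be}$
by
\begin{equation}\label{EF}
(-1)^sf_s:=\text{the coefficient of $t^{sd_\be}$ in }
\prod_{i\in I}\chi_i(t)^{m_i}\in Z_{n\be}[[t]].
\end{equation}
This makes sense because each $\chi_i(t)$ has constant term $1$, and $f_s$ is
homogeneous of degree $2sd_\be$.

\begin{Proposition}
The elements $f_1,\dots,f_n$ satisfy Hypothesis~\ref{H}.
\end{Proposition}

\begin{proof}
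Put $B:=B_{n\be}$, and let $Z$ be the image of $Z_{n\be}$ in $C_{n\be}$. By (M),
multiplication by $e_{(\be^n)}$ identifies $Z$ with a central subring of $B$. By
Theorem~\ref{TKL}(i), $B$ is a finitely generated $Z$-module.

For $z_1,\dots,z_n\in\CC^\times$, all words of the non-zero module
$M^{z_1}\circ\dots\circ M^{z_n}$ are words of $L(\be)^{\circ n}$. So it is a
$C_{n\be}$-module. By \eqref{EChi}, $\chi_i(t)$ acts on it as
$\prod_sg_i(z_st)$. Letting the $z_s$ vary, we obtain a ring homomorphism
\[
\phi:Z\to\Z[\omega][z_1,\dots,z_n],\qquad
\chi_i(t)\mapsto\prod_{s=1}^ng_i(z_st),
\]
where $\omega$ is a primitive sixth root of unity. By Lemma~\ref{LExp},
$\phi(f_1),\dots,\phi(f_n)$ are the elementary symmetric polynomials in the
variables $x_s:=\zeta z_s^{d_\be}$. Hence the $f_s$ are algebraically
independent, $\La:=\Z[f_1,\dots,f_n]$ embeds in $Z$, and
$\phi(\La)=\Z[x_1,\dots,x_n]^{\mathfrak S_n}$.

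By Lemma~\ref{LSize}, $B$ is torsion-free and has the same graded rank as $\La$.
Therefore
\[
\La\subseteq Z\subseteq B\subseteq\La\otimes\Q .
\]
In particular $B$ is commutative and $\phi$ is injective. The ring
$\Z[\omega][z_1,\dots,z_n]$ is integral over $\phi(\La)$. So $Z$, and hence $B$,
is integral over $\La$. As $\La$ is integrally closed, $B=\La$. This proves (i).

Finally, $\phi$ sends the coefficient of $t^{nc_id_i}$ in $\chi_i(t)$ to a root
of unity times $(x_1\cdots x_n)^{c_i^\vee}=\phi(f_n)^{c_i^\vee}$. This image
lies in $\phi(\La)\subseteq\Z[x_1,\dots,x_n]$, so the root of unity is $\pm1$.
This proves (ii).
\end{proof}

The induction is complete, and with it the proof of the Main Theorem.

\begin{Example}
Let $\be$ be the highest root in type $E_8$, and choose $i,j$ with $c_i=3$ and
$c_j=2$. For every $n$ and every convex order, $\La_{(\be^n)}$ is generated by
the coefficients of $t^{d_\be},\dots,t^{nd_\be}$ in $\chi_i(t)/\chi_j(t)$.
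\end{Example}

\end{document}
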